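\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\scol}{\mathrm{scol}}
\newcommand{\sreach}{\mathrm{SReach}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\tn}{\mathrm{tn}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\well}{\mathrm{well}}
\newcommand{\BB}{\mathcal{B}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Pruning hitting sets of shallow brambles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bramble is \emph{shallow} if its elements have small radius. Bousquet,
Cames van Batenburg, Esperet, Joret and Micek proved that the shallow
versions of the bramble number, tangle number, linkedness and
well-linkedness are polynomially tied to the size of a largest shallow
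clique minor. This note gives a simpler proof of their theorem. All five of
its upper bounds on the bramble number are derived from one short lemma about
hitting sets, and its upper bound on the well-linkedness is derived from the
pigeonhole principle. Two of the bounds improve as a result.
\end{abstract}

\section{Introduction}

In the sparsity theory of Ne\v{s}et\v{r}il and Ossona de
Mendez~\cite{sparsity}, a graph $G$ is studied through its \emph{depth-$r$
minors}, those in which every branch set has radius at most $r$. A class has
\emph{polynomial expansion} when the average degree of these minors is
bounded, throughout the class, by a polynomial in $r$. Joret and Wood asked
whether the strong coloring numbers of such a class are polynomially bounded
as well (see~\cite{ER18}).

With this question in mind, Bousquet, Cames van Batenburg, Esperet, Joret and
Micek~\cite{BCEJM} defined depth-$r$ analogues of brambles, tangles, linked
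sets and well-linked sets. Their main theorem, Theorem~\ref{thm:known} below,
compares the resulting parameters with each other, with shallow clique
minors, and with strong coloring numbers. Six of its inequalities are not
immediate from the definitions: five upper bounds on the depth-$r$ bramble
number, and one on the depth-$r$ well-linkedness. Each has its own proof
in~\cite{BCEJM}.

We show that the first five have a common source. Roughly speaking, a hitting
set of a shallow bramble remains a hitting set when we keep only the part of
it that can be reached from one suitable vertex by short unobstructed paths
(Lemma~\ref{lem:prune}). Pruning an initial segment of a vertex order in this
way gives the bound by strong coloring numbers. Pruning a clique model gives
the bound by clique minors. Since a minimum hitting set cannot be made
smaller, pruning also gives a counting inequality, and the other three bounds
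are read off from it.

The gain is largest for the two longest proofs in~\cite{BCEJM}. The bound by
clique minors is proved there by choosing a lexicographically extremal model,
finding a private bramble element for each branch set, and routing a new
branch set in two stages through the elements not yet hit. Here it is a plain
induction, in which the lemma supplies the new branch set. The bound on
well-linkedness is proved there by a case distinction and a greedy covering
with balls of two radii. Here both are replaced by the pigeonhole principle.
In each case the depth and the constant factor go down.

\subsection*{Related work}

The closest work is~\cite{BCEJM}, which contains the only earlier proof of
Theorem~\ref{thm:known} that we know of. The path argument in
Lemma~\ref{lem:prune}(a) appears, for initial segments of a vertex order, in
the proof of \cite[Theorem~6]{BCEJM}, and again in Micek and
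Ueckerdt~\cite[Lemma~2]{MU26}. Our observation is that it needs no order, and
that it then serves for the other four bounds too. The sets $T_X$ of
Section~\ref{sec:proof} and the proofs of the immediate inequalities are also
those of~\cite{BCEJM}.

Exchanging part of a minimum hitting set for a separator, as in
Lemma~\ref{lem:prune}(b), is a classical device; see Reed~\cite{Reed} and
Harvey and Wood~\cite{HW17}, and \cite[Theorems~9 and~10]{BCEJM} for bounded
radius. Growing a clique model by small trees while discarding useless branch
sets goes back to the separator theorems of Alon, Seymour and
Thomas~\cite{AST90} and of Plotkin, Rao and Smith~\cite{PRS94}. This idea
underlies both \cite[Theorem~7]{BCEJM} and our Theorem~\ref{thm:clique}.
Finally, the reachability sets we use are a variant of the \emph{projections}
of Drange et al.~\cite{Drange}.

\subsection*{Organization of the paper}

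Section~\ref{sec:def} recalls the parameters, and Section~\ref{sec:res}
states the theorem of~\cite{BCEJM} together with our two improvements.
Section~\ref{sec:proof} contains the whole proof, which relies on no outside
result. Section~\ref{sec:ccl} comments on the bounds.

\section{Definitions and notation}\label{sec:def}

Throughout, $G$ is a finite simple graph with at least one vertex, and
$r,d\ge 0$ and $k,t\ge 1$ are integers. A set $B\subseteq V(G)$ has
\emph{radius at most $r$} if it has an \emph{$r$-center}, meaning a vertex
$v\in B$ within distance $r$ in $G[B]$ of all vertices of $B$. The
\emph{$d$-ball} around $v$ in a graph consists of the vertices within
distance $d$ of $v$. It has radius at most~$d$. The length of a path is its
number of edges, and may be zero.

Two sets \emph{touch} when they intersect or some edge has an end in each. A
\emph{depth-$r$ bramble} is a family of pairwise touching sets of radius at
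most $r$, its \emph{elements}. A vertex set that meets all elements
\emph{hits} the bramble, or is a \emph{hitting set}, and the least size of
such a set is the \emph{order} of the bramble. A depth-$r$ bramble is
\begin{itemize}[noitemsep]
\item a \emph{depth-$r$ clique model} if its elements, then called
  \emph{branch sets}, are pairwise disjoint;
\item a \emph{depth-$r$ $t$-bramble} if any $t$ elements, with repetitions
  allowed, share a vertex;
\item a \emph{depth-$r$ tangle} if any three elements, with repetitions
  allowed, share a vertex or all contain an end of one common edge.
\end{itemize}
We write $\bn_r(G)$, $\omega_r(G)$, $\bn_{r,t}(G)$ and $\tn_r(G)$ for the
largest order of a depth-$r$ bramble, clique model, $t$-bramble and tangle in
$G$, respectively. The order of a clique model is its number of branch sets,
so $\omega_r(G)$ is the usual clique number of depth-$r$ minors.

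A set $S\subseteq V(G)$ is \emph{depth-$r$ $k$-linked} if every
$X\subseteq V(G)$ with $|X|<k$ is disjoint from some set of radius at most
$r$ that contains more than half of $S$. It is \emph{depth-$r$ well-linked}
if, whenever $A,A'\subseteq S$ and $X\subseteq V(G)$ satisfy $|X|<|A|=|A'|$,
the graph $G-X$ has a path of length at most $r$ from $A$ to $A'$. We write
$\link_r(G)$ for the largest $k$ such that some set is depth-$r$ $k$-linked,
and $\well_r(G)$ for the largest size of a depth-$r$ well-linked set.

For a linear order $\pi$ of $V(G)$, let $\sreach[d,\pi,v]$ be the set of
vertices $u\le_\pi v$ joined to $v$ by a path of length at most $d$ whose
internal vertices all come after $v$. The \emph{strong $d$-coloring number}
$\scol_d(G)$ is the minimum over $\pi$ of $\max_v|\sreach[d,\pi,v]|$.

We need one notation beyond those of~\cite{BCEJM}. For $X\subseteq V(G)$ and
$v\notin X$, let
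\[
R_d(v,X):=\{u : \text{some $v$--$u$ path of length at most $d$ has no
internal vertex in $X$}\}.
\]
Such a path may end in $X$. The set $R_d(v,X)\setminus X$ is the $d$-ball
around $v$ in $G-X$.

\section{Main results}\label{sec:res}

Here is the theorem to be proved.

\begin{thm}[{\cite[Theorem~4]{BCEJM}}]\label{thm:known}
Let $G$ be a graph, and let $r\ge 0$ and $t\ge 1$ be integers. Then
\begin{enumerate}[label={\rm(\roman*)},itemsep=1pt]
\item $\omega_r(G)\le \bn_r(G)\le \scol_{4r+1}(G)$;
\item $\bn_r(G)\le (5r+1)\cdot\omega_{5r+1}(G)^2$;
\item $\link_r(G)\le \bn_r(G)$;
\item $\bn_r(G)\le 2\cdot\link_{3r+1}(G)$;
\item $\bn_r(G)\le \well_{4r+1}(G)$;
\item $\well_r(G)\le 4\cdot(1+\link_{3r}(G))^2$;
\item $\bn_{r,t}(G)\le \bn_r(G)\le t\cdot\bn_{3r+1,t}(G)$;
\item $\bn_{r,3}(G)\le \tn_r(G)\le \bn_r(G)$.
\end{enumerate}
\end{thm}

Our argument gives slightly more.

\begin{thm}\label{thm:main}
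Theorem~\ref{thm:known} holds with {\rm(ii)} and {\rm(vi)} replaced by
\begin{enumerate}[itemsep=1pt]
\item[\rm(ii$'$)] $\bn_r(G)\le (3r+1)\cdot\omega_{3r}(G)^2$;
\item[\rm(vi$'$)] $\well_r(G)<(1+\link_{2r}(G))^2$.
\end{enumerate}
\end{thm}

By definition, $\omega_d(G)$ and $\link_d(G)$ are non-decreasing in $d$. Hence
(ii$'$) implies (ii), and (vi$'$) implies (vi).

\section{The proofs}\label{sec:proof}

Clique models, $t$-brambles and tangles are brambles, and $3$-brambles are
tangles, all of the same depth. This accounts for (viii) and for the first
inequalities in (i) and (vii). We now prove the pruning lemma, and then take
the remaining inequalities in turn.

\begin{lem}\label{lem:prune}
Let $\BB$ be a depth-$r$ bramble in $G$, let $X\subseteq V(G)$, and let $v$
lie in an element $B\in\BB$ disjoint from $X$. Suppose that $d=4r+1$, or that
$d=3r+1$ and $v$ is an $r$-center of $B$.
\begin{enumerate}[label={\rm(\alph*)},itemsep=1pt]
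\item If a set $Z\supseteq X$ hits $\BB$, then so does $Z\cap R_d(v,X)$.
\item If $S$ is a minimum hitting set of $\BB$ and $U$ is the $d$-ball around
  $v$ in $G-X$, then $|S\setminus U|\le |X|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Given $C\in\BB$, take a shortest path in $G[B\cup C]$ from $v$ to
$C\cap Z$. Its length is at most $d$, since we need at most $2r$ steps in $B$
(at most $r$ from an $r$-center), at most one step into $C$, and at most $2r$
steps in $C$. Its internal vertices avoid $C\cap Z$, and hence avoid $X$,
because $(B\cup C)\cap X\subseteq C\cap Z$. So it ends in
$C\cap Z\cap R_d(v,X)$.

(b) By (a) with $Z=S\cup X$, the set $(S\cap U)\cup X$ hits $\BB$. Thus
$|S|\le |S\cap U|+|X|$.
\end{proof}

Items (i) and (ii$'$) both use part (a) with $Z=X\cup\{v\}$.

\begin{thm}
Every graph $G$ satisfies $\bn_r(G)\le\scol_{4r+1}(G)$.
\end{thm}

\begin{proof}
Let $\BB$ be a non-empty depth-$r$ bramble and $\pi$ a linear order of
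$V(G)$. Let $Z$ be the shortest initial segment of $\pi$ that hits $\BB$, and
let $v$ be its last vertex. Some element of $\BB$ avoids
$X:=Z\setminus\{v\}$, and therefore contains $v$. By
Lemma~\ref{lem:prune}(a), the set $Z\cap R_{4r+1}(v,X)=\sreach[4r+1,\pi,v]$
hits $\BB$.
\end{proof}

\begin{thm}\label{thm:clique}
Every graph $G$ satisfies $\bn_r(G)\le(3r+1)\cdot\omega_{3r}(G)^2$.
\end{thm}

\begin{proof}
Put $w:=\omega_{3r}(G)$. It is enough to show that every depth-$r$ bramble
$\BB$ is hit by the union of a depth-$3r$ clique model whose branch sets have
at most $(3r+1)w$ vertices each. We use induction on $|\BB|$, starting with
the empty model for $\BB=\emptyset$.

Pick $B\in\BB$ with an $r$-center $v$. Take such a model for
$\BB\setminus\{B\}$, and let $X$ be its union. We may assume that $X$ avoids
$B$. Put $R:=R_{3r+1}(v,X)$. Since $X\cup\{v\}$ hits $\BB$, so does
$(X\cap R)\cup\{v\}$, by Lemma~\ref{lem:prune}(a).

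Keep only the branch sets $M_1,\dots,M_s$ that meet $R$. For each of them,
take a path from $v$ to $M_i$ of length at most $3r+1$ with no internal
vertex in $X$. Let $M$ consist of $v$ and the internal vertices of these
paths. Then $M$ avoids $X$, has radius at most $3r$, and touches every $M_i$.
So $M_1,\dots,M_s,M$ is a depth-$3r$ clique model, and its union contains the
hitting set $(X\cap R)\cup\{v\}$. Finally $s+1\le w$, whence
$|M|\le 1+3rs\le(3r+1)w$.
\end{proof}

\begin{thm}
Every graph $G$ satisfies $\link_r(G)\le\bn_r(G)$.
\end{thm}

\begin{proof}
Let $S$ be depth-$r$ $k$-linked. The sets of radius at most $r$ that contain
more than half of $S$ pairwise intersect, so they form a depth-$r$ bramble.
By the choice of $S$, no set of fewer than $k$ vertices hits it.
\end{proof}

For (iv), (v) and (vii), fix a depth-$r$ bramble $\BB$ of largest order and a
minimum hitting set $S$ of $\BB$, so that $|S|=\bn_r(G)$. Every set $X$ with
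$|X|<|S|$ avoids some element of $\BB$. Let $T_X$ be the $(3r+1)$-ball in
$G-X$ around an $r$-center of one such element. Then $T_X$ avoids $X$, has
radius at most $3r+1$, and by Lemma~\ref{lem:prune}(b) satisfies
\begin{equation}\label{eq:count}
|S\setminus T_X|\le|X|.
\end{equation}

\begin{thm}
Every graph $G$ satisfies $\bn_r(G)\le 2\cdot\link_{3r+1}(G)$.
\end{thm}

\begin{proof}
If $|X|<|S|/2$, then $T_X$ contains more than half of $S$
by~\eqref{eq:count}. So $S$ is depth-$(3r+1)$ $\lceil |S|/2\rceil$-linked.
\end{proof}

\begin{thm}
Every graph $G$ satisfies $\bn_r(G)\le\well_{4r+1}(G)$.
\end{thm}

\begin{proof}
Let $A,A'\subseteq S$ and $|X|<|A|=|A'|$. The set $(S\setminus A)\cup X$ is
smaller than $S$, so some element of $\BB$ avoids it. This element meets $S$,
necessarily in a vertex $v\in A$. By Lemma~\ref{lem:prune}(b), the
$(4r+1)$-ball around $v$ in $G-X$ misses at most $|X|$ vertices of $S$, so it
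meets $A'$. Hence $S$ is depth-$(4r+1)$ well-linked.
\end{proof}

\begin{thm}
Every graph $G$ satisfies $\well_r(G)<(1+\link_{2r}(G))^2$.
\end{thm}

\begin{proof}
We show that a depth-$r$ well-linked set $W$ with $|W|\ge k^2$ is depth-$2r$
$k$-linked. Taking $k=1+\link_{2r}(G)$ then gives the theorem. Let $|X|<k$,
and take all balls in $G-X$. We have:
\begin{enumerate}
\item[$(*)$] The $r$-balls around any $k$ vertices of $W\setminus X$ cover
  all but at most $k-1$ vertices of $W$.
\end{enumerate}
Indeed, the $k$ centers and $k$ uncovered vertices of $W$ would be sets $A$
and $A'$ violating well-linkedness.

Apply $(*)$ to any $k$ vertices of $W\setminus X$, which exist since
$k^2-(k-1)\ge k$. Their $r$-balls cover more than $k(k-1)$ vertices of $W$.
So one of these balls, say the one around $v$, contains $k$ vertices of $W$.
By $(*)$ for these $k$ vertices, the $2r$-ball around $v$ misses at most
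$k-1<k^2/2\le|W|/2$ vertices of $W$, as required.
\end{proof}

\begin{thm}
Every graph $G$ satisfies $\bn_r(G)\le t\cdot\bn_{3r+1,t}(G)$.
\end{thm}

\begin{proof}
For $t=1$, note that $\BB$ itself is a depth-$(3r+1)$ $1$-bramble. For
$t\ge2$, consider the sets $T_X$ with $|X|<|S|/t$. By~\eqref{eq:count}, each
misses fewer than $|S|/t$ vertices of $S$, so any $t$ of them share a vertex.
They therefore form a depth-$(3r+1)$ $t$-bramble. Its order is at least
$|S|/t$, because a smaller set $X$ avoids $T_X$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and hence of
Theorem~\ref{thm:known}.

\section{Final remarks}\label{sec:ccl}

Chaining (vi$'$), (iii) and (ii$'$) gives
\[
\well_r(G)<\bigl(1+(6r+1)\cdot\omega_{6r}(G)^2\bigr)^2,
\]
whereas the same chain in Theorem~\ref{thm:known} leads to clique minors of
depth $15r+1$.

A factor linear in $r$ cannot be avoided in (ii$'$), as the standard bramble
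of the $(r+1)\times(r+1)$ grid shows. Its elements are the unions of a row
and a column, and they have radius at most~$r$. Any $r$ vertices miss some
row and some column, so $\bn_r\ge r+1$. On the other hand, the grid is
planar, so $\omega_d\le 4$ for every $d$.

\end{document}
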